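\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\bbZ}{\mathbb{Z}}

\let\mod=\undefined
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\KGdim}{KGdim}
\DeclareMathOperator{\gldim}{gl.dim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\title[Krull--Gabriel dimension and infinite strings]{The
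Krull--Gabriel dimension of discrete derived categories via infinite
strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bobi\'nski and Krause on the
Krull--Gabriel dimension of categories of perfect complexes. It uses
neither a description of the morphisms between indecomposable
complexes nor generic objects.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a finite dimensional algebra $\Lambda$ over an algebraically
closed field $k$. Write $\calT=\calD^b(\proj\Lambda)$ for the category
of perfect complexes and $\calC=\Ab(\calT)$ for the abelian category
of finitely presented functors from $\calT$ to abelian groups.

The Krull--Gabriel dimension of an abelian category records how often
one has to factor out the objects of finite length before only such
objects remain. Geigle \cite{Geigle} brought it into representation
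theory by applying it to the finitely presented functors on
$\mod\Lambda$. There the value $0$ characterises finite representation
type \cite{Auslander}, and the value $1$ never occurs
\cite{Herzog,Kr1998}. Perfect complexes behave differently. Krause
\cite{Kr2016} found the value $1$ for the dual numbers, and Bobi\'nski
and Krause \cite{BK} went on to prove the following.

\begin{maintheorem}
Suppose that $\Lambda$ is connected.
\begin{enumerate}
\item For $\Lambda$ derived discrete and piecewise hereditary,
  $\KGdim\calC=0$.
\item For $\Lambda$ derived discrete but not piecewise hereditary,
  $\KGdim\calC=1$ when $\gldim\Lambda=\infty$, and $\KGdim\calC=2$
  when $\gldim\Lambda<\infty$.
\item For $\Lambda$ not derived discrete, $\KGdim\calC\geq2$.
\end{enumerate}
\end{maintheorem}

Connectedness is tacit in \cite{BK}. It is needed only for the value
$1$ in (2); Section~\ref{se:remarks} covers arbitrary algebras.

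The proof of (2) in \cite{BK} passes to the derived normal forms of
\cite{BGS}, presents $\calT$ by a quiver with relations, and then
constructs simple functors layer by layer. Arnesen, Laking,
Pauksztello and Prest \cite{ALPP} extend this method to the homotopy
category of projective modules, using the bases of morphism spaces
from \cite{ALP}. Part (3) is obtained in \cite{BK} from Bautista's
existence theorem for generic complexes \cite{Bautista} and a
triangulated analogue of a theorem of Herzog \cite{Herzog}.

The proof in this note quotes two classifications, namely that of the
derived discrete algebras \cite{Vossieck} and that of the
indecomposable complexes over a gentle algebra \cite{BM}. It involves
no Auslander--Reiten theory, and no morphism space is computed. For
(2), the point is that a finitely presented functor sees only finitely
many degrees of a complex, so it cannot tell a long string from an
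infinite one. The bound $2$ then comes from the fact that a string has
two ends. For (3), we show directly that $\KGdim\calC\leq1$ allows
only finitely many indecomposable complexes in any bounded range of
degrees.

Several ideas are borrowed. Infinite string complexes occur as points
of the Ziegler spectrum in \cite{Han,ALPP}, and our upper bound is an
elementary form of the Cantor--Bendixson analysis in
\cite{Ziegler,ALPP}. Additive functions on $\calC$ and their relation
to injective objects are studied in \cite{Kr2016}, following
Crawley-Boevey \cite{CB}. Lemma~\ref{le:Herzog} is Herzog's
observation \cite{Herzog}, which is also behind the original proof
of~(3).

\subsection*{Conventions}
We view $\calT$ as the homotopy category of bounded complexes of
finitely generated projective left $\Lambda$-modules, with shift
$\Sigma$. A complex of projectives is \emph{minimal} if its
differential has image in the radical; bounded minimal complexes which
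are isomorphic in $\calT$ are isomorphic as complexes. Objects are
counted up to isomorphism, $\add U$ consists of the summands of finite
direct sums of copies of $U$, and $[a,b]$ denotes an interval of
integers. We use Fitting's lemma in this form: indecomposable objects
$X,Y\in\calT$ are isomorphic if some composite $X\to Y\to X$ is not
nilpotent.

\section{Derived discrete algebras}

One calls $\Lambda$ \emph{derived discrete} if only finitely many
indecomposable objects $X\in\calT$ share any given dimension vector
$(\dim_kH^iX)_{i\in\bbZ}$, and \emph{piecewise hereditary} if its
derived equivalence class contains a hereditary algebra.

Paths in a quiver are composed from left to right. A finite
dimensional algebra $kQ/I$ is \emph{gentle} if the following holds.
The ideal $I$ is generated by paths of length two, called
\emph{relations}. At most two arrows start, and at most two end, at
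each vertex. For each arrow $\alpha$, among the paths of length two
ending with $\alpha$ at most one is a relation and at most one is not,
and likewise for those beginning with $\alpha$.

\begin{theorem}[Vossieck \cite{Vossieck}]\label{th:Vossieck}
A connected algebra is derived discrete if and only if it is
\begin{enumerate}
\item[(a)] derived equivalent to the path algebra of a Dynkin quiver,
  or
\item[(b)] Morita equivalent to a gentle algebra $kQ/I$ such that the
  underlying graph of $Q$ has exactly one cycle, and the numbers of
  clockwise and anticlockwise relations on this cycle differ.\qed
\end{enumerate}
\end{theorem}

\begin{corollary}\label{co:Dynkin}
A connected algebra which is derived discrete and piecewise hereditary
is of type \textup{(a)}.
\end{corollary}

\begin{proof}
A derived equivalence $\Phi$ satisfies
$H^i(\Phi X)\cong\Hom(M,\Sigma^iX)$ for a fixed $M\in\calT$, and this
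space has dimension at most $\sum_j\dim_kM^j\cdot\dim_kH^{i+j}X$.
Hence derived discreteness is a derived invariant, and we may assume
that the algebra is hereditary. Then it has no relations, which
excludes (b).
\end{proof}

\section{Finitely presented functors}\label{se:functors}

Put $H_X=\Hom(X,-)$ for $X\in\calT$, so that $H_\Lambda=H^0$. The
objects of $\calC$ are the functors $F$ with a presentation
$H_Y\to H_X\to F\to0$. Their values and the morphism spaces between
them are finite dimensional over $k$, and kernels and cokernels are
formed pointwise. An element $x\in F(X)$ \emph{generates} a subobject
of $F$, namely the image of the corresponding map $H_X\to F$. The
\emph{support} of $F$ is the set of indecomposable $X\in\calT$ with
$F(X)\neq0$.

Starting from $\calC_{-1}=0$, let $\calC_n$ be the Serre subcategory
of objects having finite length in $\calC/\calC_{n-1}$. Then
$\KGdim\calC=\inf\{n\mid\calC_n=\calC\}$. Finite chains of subobjects
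lift from a quotient category. So $F\in\calC_n$ if and only if the
number of factors outside $\calC_{n-1}$ is bounded over all finite
chains of subobjects of $F$.

\begin{lemma}\label{le:basic}
The objects of $\calC_0$ are those with finite support. Moreover,
$\calC_n=\calC$ if and only if $H^0\in\calC_n$.
\end{lemma}

\begin{proof}
Both facts are standard; compare \cite{Auslander} and
\cite[\S2]{BK}. The length of $F$ is at most $\sum\dim_kF(X)$, summed
over the support. Conversely, a simple object $F$ is generated by each
of its non-zero elements. For $X,Y$ in its support, some composite
$X\to Y\to X$ therefore fixes a non-zero element of $F(X)$, and
$X\cong Y$. This proves the first claim. For the second, the objects
$X$ with $H_X\in\calC_n$ form a thick subcategory of $\calT$, and
$\Lambda$ generates $\calT$.
\end{proof}

Together with Corollary~\ref{co:Dynkin}, the next statement gives
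part (1) of the Main Theorem.

\begin{proposition}
An algebra of type \textup{(a)} has $\KGdim\calC=0$.
\end{proposition}

\begin{proof}
We may assume that $\Lambda$ is the path algebra of a Dynkin quiver.
Every indecomposable complex is then a shifted module, and there are
finitely many indecomposable modules; see \cite[I.5]{Happel}. Thus
$H^0$ has finite support.
\end{proof}

We shall also evaluate functors at unbounded complexes. Let $Z$ be any
complex of finitely generated projective modules. For $F$ presented as
above, set
\[F(Z)=\Coker\bigl(\Hom(Y,Z)\to\Hom(X,Z)\bigr),\]
with morphisms taken up to homotopy. This finite dimensional space is
functorial in $Z$. It is exact in $F$, because $F\mapsto F(Z)$ is the
exact extension of the cohomological functor $\Hom(-,Z)$ to $\calC$
\cite[\S3]{Freyd}. Call $[-N,N]$ a \emph{window} for $F$ if $X$ and
$Y$ are concentrated in degrees $[-N+1,N-1]$. Then $F(Z)$ depends only
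on the part of $Z$ in the window, and $F$ inverts every chain map
which is bijective in the window.

\section{The algebras which are not derived discrete}

In this section we prove part (3) of the Main Theorem in its
contrapositive form. So we assume throughout that $\calC_1=\calC$.

\begin{lemma}\label{le:Herzog}
Every simple object $S$ of $\calC/\calC_0$ has endomorphism ring $k$.
\end{lemma}

\begin{proof}
An endomorphism $f$ is represented by a map $S'\to S/S''$ in $\calC$,
where $S/S'$ and $S''$ have support in a finite set $\calX$. Let
$\calS\subseteq\calC_0$ be the Serre subcategory of all objects with
support in $\calX$. The subobjects and quotients of $S$ which lie in
$\calS$ have length at most $\sum_{X\in\calX}\dim_kS(X)$. Hence there
is a smallest $S_1\subseteq S$ with $S/S_1\in\calS$ and a largest
$S_2\subseteq S$ with $S_2\in\calS$. So the algebra
$\End_{\calC/\calS}(S)=\Hom_\calC(S_1,S/S_2)$ is finite dimensional,
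and $f$ lies in its image. Thus the division algebra
$\End_{\calC/\calC_0}(S)$ is algebraic over $k$, and equals $k$.
\end{proof}

\begin{lemma}\label{le:omega}
There is an exact $k$-linear functor $\omega\colon\calC\to\mod k$
which annihilates precisely the objects of $\calC_0$.
\end{lemma}

\begin{proof}
Every object of $\calC/\calC_0$ has finite length. So $\calC/\calC_0$
is the category of noetherian objects in a $k$-linear Grothendieck
category, namely that of its left exact contravariant functors
\cite[II.4]{Gabriel}. There, let $E$ be an injective envelope of the
direct sum of the simple objects, each taken once.
Lemma~\ref{le:Herzog} gives $\Hom(S,E)\cong k$ for $S$ simple. Hence
$\dim_k\Hom(F,E)$ is the length of $F$ in $\calC/\calC_0$, and we take
for $\omega(F)$ the dual of $\Hom(F,E)$.
\end{proof}

\begin{lemma}\label{le:add}
Let $U\in\calT$ and $\Gamma=\End(U)$. There is a finite dimensional
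right $\Gamma$-module $G$ such that $\Hom(U,X)\in\add G$ for all but
finitely many indecomposable $X\in\calT$.
\end{lemma}

\begin{proof}
The algebra $\Gamma$ acts on $H_U$ from the right, hence on
$\omega(H_U)$. Put
\[G=\Gamma\oplus\omega(H_U)\qquad\text{and}\qquad
\Delta=\End_\Gamma(G).\]
Since $G$ is a generator, $\Hom_\Gamma(G,-)$ embeds $\mod\Gamma$ fully
into $\mod\Delta$, and it identifies $\add G$ with the projective
modules. So $L\in\mod\Gamma$ lies in $\add G$ if and only if
\[\varphi(L):=\Tor_1^\Delta(\Hom_\Gamma(G,L),\Delta/\rad\Delta)\]
vanishes. Write the beginning of a free resolution of
$\Delta/\rad\Delta$ as $\Hom_\Gamma(M_\bullet,G)$, where $M_\bullet$
is a complex $M_0\to M_1\to M_2$ in $\add G$. Then $\varphi(L)$ is the
middle homology of $\Hom_\Gamma(M_\bullet,L)$.

For $M\in\mod\Gamma$, a finite free presentation of $M$ exhibits the
functor $\Hom_\Gamma(M,H_U)$ as the kernel of a map between finite
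sums of copies of $H_U$. So this functor belongs to $\calC$, and
$\omega$ sends it to $\Hom_\Gamma(M,\omega(H_U))$, naturally in $M$.
The middle homology $F\in\calC$ of $\Hom_\Gamma(M_\bullet,H_U)$
therefore satisfies
\[F(X)=\varphi(\Hom(U,X))\qquad\text{and}\qquad
\omega(F)\cong\varphi(\omega(H_U))=0.\]
Thus $F\in\calC_0$, so its support is finite.
\end{proof}

Let $\calT[a,b]$ denote the full subcategory of objects whose minimal
complex is concentrated in degrees $[a,b]$.

\begin{proposition}
Each $\calT[a,b]$ contains only finitely many indecomposable objects,
and $\Lambda$ is derived discrete.
\end{proposition}

\begin{proof}
We use induction on $b-a$, starting from
$\calT[b,b]\simeq\proj\Lambda$. Let $a<b$ and $\calT[a+1,b]=\add U$.
Each $X\in\calT[a,b]$ fits into a triangle
\[X'\to X''\to X\to\Sigma X',\]
where $X'$ is the module $X^a$ placed in degree $a+1$ and $X''$ is the
brutal truncation $\sigma_{>a}X$. Both lie in $\add U$, and
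$\Hom(U,\Sigma X')=0$ for degree reasons. Hence
\[\Hom(U,X')\to\Hom(U,X'')\to\Hom(U,X)\to0\]
is a projective presentation over $\Gamma=\End(U)$. As in cluster
tilting theory \cite[\S2]{KR}, it follows that
$H_U\colon\calT[a,b]\to\mod\Gamma$ is full. Indeed, a $\Gamma$-linear
map lifts to the presentations, the lift comes from a commutative
square in $\add U$, and this square extends to a morphism of
triangles.

Let $X\in\calT[a,b]$ be indecomposable. If $H_U(X)=0$, then $X''\to X$
is zero and $X$ is a summand of $\Sigma X'\in\calT[a,a]$, which leaves
finitely many possibilities. By fullness and Fitting's lemma, $H_U$
sends the other indecomposable objects to pairwise non-isomorphic
indecomposable modules. So they are finite in number by
Lemma~\ref{le:add}. This completes the induction.

Now write $\calT[a,b]=\add V$ and let $X\in\calT$ have its cohomology
in degrees $[a+1,b]$. Taking $X$ minimal, we have
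$\sigma_{\geq a}X\in\add V$. In $\calD^b(\mod\Lambda)$ the
cohomological truncation gives
$X\cong\tau_{>a}\sigma_{\geq a}X\in\add\tau_{>a}V$. By the
Krull--Schmidt theorem, only finitely many such $X$ are
indecomposable.
\end{proof}

\section{String complexes}\label{se:strings}

It remains to prove part (2). By Theorem~\ref{th:Vossieck} we may
assume, in this section and the next two, that $\Lambda=kQ/I$ is a
connected gentle algebra as in (b). Let $q$ be the number of arrows
of $Q$.

A \emph{walk} is a finite, one-sided infinite or two-sided infinite
sequence of consecutive steps in $Q$. Each step traverses an arrow
forwards or backwards, and no step undoes the preceding one. A single
vertex counts as a walk without steps. The \emph{nodes} of a walk are
its endpoints, the places where it switches between forward and
backward steps, and the midpoints of the relations which it traverses
in either direction. Between neighbouring nodes the walk traverses a
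path $p\notin I$, forwards or backwards. A \emph{grading} assigns an
integer degree to each node so that the degree rises by one from the
source to the target of each such $p$.

A graded walk $w$ defines the \emph{string complex} $P(w)$. A node at
the vertex $v$ contributes a summand $\Lambda e_v$ in its degree, and
the components of the differential are the right multiplications by
the paths $p$. This complex is minimal. Finite walks, cut at their
nodes, are the generalised strings of \cite{BM}, also known as
homotopy strings \cite[\S2]{ALP}. We need the following part of the
classification.

\begin{theorem}[Bekkert--Merklen {\cite[Theorem~3]{BM}}]\label{th:BM}
Over a gentle algebra, the indecomposable perfect complexes are the
string complexes of finite graded walks and the band complexes. Band
complexes exist only if there is a periodic two-sided infinite walk
with a periodic grading.\qed
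\end{theorem}

Our quiver is a cycle with trees attached. A walk cannot turn round on
the cycle, and it cannot return after leaving it. Hence all steps of a
finite walk, except at most $q$ at either end, go round the cycle in a
fixed sense. Likewise, exactly two infinite walks start at each
vertex: they run to the cycle and go round it forever.

\begin{lemma}\label{le:drift}
For every $N$ there is $c\geq1$ such that, on any graded walk, two
nodes with degrees in $[-N,N]$ are less than $c$ steps apart.
\end{lemma}

\begin{proof}
Between the two nodes, maximal forward and backward stretches
alternate, and a stretch through $r$ relations changes the degree by
$r+1$ or $-(r+1)$, respectively. Up to an error of at most one, the
total change is therefore the number of relations traversed forwards
minus the number traversed backwards. By (b), every full turn round
the cycle contributes the same non-zero amount to this difference. The
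remaining steps, at most $3q$ in number, contribute a bounded amount.
\end{proof}

In particular, all string complexes have finitely generated terms, and
there are no band complexes. Let $\calZ_n$ be the set of string
complexes of graded walks which are infinite in exactly $n$
directions. Thus $\calZ_0$ is the set of indecomposable objects of
$\calT$, and $\calZ_3$ is empty.

\begin{lemma}\label{le:finite}
Let $n\in[0,2]$. If $F\in\calC$ vanishes on $\calZ_{n+1}$, then it
vanishes on all but finitely many members of $\calZ_n$.
\end{lemma}

\begin{proof}
Choose a window $[-N,N]$ for $F$, and $c$ as in Lemma~\ref{le:drift}.
Let $w$ be infinite in exactly $n$ directions, with $F(P(w))\neq0$.
Then $w$ has a node $x$ with degree in the window. It divides $w$ into
two walks starting at $x$, which we call arms. By
Lemma~\ref{le:drift}, the part of $P(w)$ in the window is determined
by $x$, its degree, and the first $c$ steps of each arm.

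Suppose that a finite arm has more than $c+2q$ steps. Then its
$(c+q)$-th step is on the cycle, and we may replace all later steps by
going round the cycle forever. The new walk $w'$ satisfies
$P(w')\in\calZ_{n+1}$ and $F(P(w'))\cong F(P(w))\neq0$, a
contradiction. So each arm is infinite or has at most $c+2q$ steps.
This leaves finitely many possibilities for $w$.
\end{proof}

\begin{proposition}\label{pr:upper}
Let $n\in[-1,2]$. If $F\in\calC$ vanishes on $\calZ_{n+1}$, then
$F\in\calC_n$. In particular, $\calC_2=\calC$.
\end{proposition}

\begin{proof}
We use induction on $n$. A functor vanishing on $\calZ_0$ is zero, so
let $n\geq0$. By Lemma~\ref{le:finite},
\[\ell(F')=\sum_{Z\in\calZ_n}\dim_kF'(Z)\]
is finite for every subquotient $F'$ of $F$. The function $\ell$ is
additive on short exact sequences, and $\ell(F')=0$ implies
$F'\in\calC_{n-1}$ by induction. Hence a chain of subobjects of $F$
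has at most $\ell(F)$ factors outside $\calC_{n-1}$.
\end{proof}

\section{The case of finite global dimension}

The lower bound comes from the converse of
Proposition~\ref{pr:upper} for $n=1$, which holds regardless of the
global dimension.

\begin{lemma}\label{le:lower}
Every $F\in\calC_1$ vanishes on $\calZ_2$.
\end{lemma}

\begin{proof}
Evaluation is exact, so we may assume that $F$ is zero or simple in
$\calC/\calC_0$. Suppose that $F(Z)\neq0$ for some $Z\in\calZ_2$. We
obtain a contradiction by finding $F'\subseteq F$ such that both $F'$
and $F/F'$ have infinite support.

Number the nodes of $Z$ consecutively as $x_i$, $i\in\bbZ$, and call
$i$ a \emph{cut} if the differential leads from $x_{i-1}$ to $x_i$.
After reversing the numbering if necessary, a cut exists. The
underlying walk is periodic, so the cuts are unbounded in both
directions. For a cut $a$, the nodes $x_i$ with $i\geq a$ span a
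subcomplex $Z_a$. For cuts $a<b$, the quotient $Z_{a,b}=Z_a/Z_b$ is
the string complex of the walk from $x_a$ to $x_{b-1}$. It is
indecomposable, and being minimal it determines the number $b-a$.

Fix cuts $a<b$ such that all nodes with degree in a window for $F$ are
among $x_a,\dots,x_{b-1}$. For all cuts $a'<a$ and $b'>b$, the functor
$F$ then inverts the canonical maps
\[Z\longleftarrow Z_a\longrightarrow Z_{a,b'}
\xrightarrow{\ \pi\ }Z_{a,b}\xrightarrow{\ \iota\ }Z_{a',b}.\]
Choose $0\neq z\in F(Z_{a,b})$ and let $F'\subseteq F$ be generated
by $z$. Since $F(\iota)(z)\neq0$, every $Z_{a',b}$ is in the support
of $F'$. Also, every $Z_{a,b'}$ is in the support of $F/F'$. For
otherwise $F(\pi)^{-1}(z)$ would belong to $F'(Z_{a,b'})$, so some
$f\colon Z_{a,b}\to Z_{a,b'}$ would satisfy $F(\pi f)(z)=z$, and
Fitting's lemma would give $Z_{a,b}\cong Z_{a,b'}$.
\end{proof}

\begin{proposition}\label{pr:finite}
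If $\gldim\Lambda<\infty$, then $\KGdim\calC=2$.
\end{proposition}

\begin{proof}
In an acyclic complex of projective modules, the cycles are syzygies
of arbitrarily high order. They are therefore projective, and the
complex is contractible. A complex $Z\in\calZ_2$ is minimal and
non-zero, so it is not acyclic. After a shift we have $H^0(Z)\neq0$,
and $H^0\notin\calC_1$ by Lemma~\ref{le:lower}. On the other hand,
$\calC_2=\calC$ by Proposition~\ref{pr:upper}.
\end{proof}

\section{The case of infinite global dimension}

The following completes the proof of the Main Theorem.

\begin{proposition}
If $\gldim\Lambda=\infty$, then $\KGdim\calC=1$.
\end{proposition}

\begin{proof}
We have $\rad\Lambda=\bigoplus_\alpha\Lambda\alpha$, where $\alpha$
runs through the arrows. For $\alpha\colon u\to v$, right
multiplication $\Lambda e_u\to\Lambda e_v$ by $\alpha$ has image
$\Lambda\alpha$. Its kernel is $\Lambda\beta$ if there is a relation
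$\beta\alpha$, and is zero otherwise. Some $\Lambda\alpha$ has
infinite projective dimension, so there is an infinite path
$\cdots\alpha_2\alpha_1\alpha_0$ in which all consecutive pairs are
relations. This path eventually goes round the cycle. Thus the cycle
is oriented, and any two consecutive arrows on it form a relation.

It follows that each $Z\in\calZ_2$ has one node in every degree, and
that its differentials are the arrows of the cycle. By the above
description of kernels and images, $Z$ is acyclic. Hence
$H^0\in\calC_1$ by Proposition~\ref{pr:upper}, and $\calC_1=\calC$ by
Lemma~\ref{le:basic}. Finally, the brutal truncations of $Z$ to the
degrees $[-j,0]$, for $j\geq0$, are infinitely many indecomposable
objects in the support of $H^0$. So $\calC_0\neq\calC$.
\end{proof}

\section{Concluding remarks}\label{se:remarks}

For an algebra of type (b), the proof describes the whole
Krull--Gabriel filtration: $\calC_0$ consists of the functors with
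finite support, $\calC_1$ of those which vanish on the two-sided
infinite string complexes, and $\calC_2=\calC$.

Now let $\Lambda$ be arbitrary. Then $\calC$ is the product of the
corresponding categories for the blocks of $\Lambda$, so $\KGdim\calC$
is the maximum of their dimensions. Moreover, $\Lambda$ is derived
discrete, piecewise hereditary, or of finite global dimension
precisely when all its blocks are. Hence parts (1) and (3) of the Main
Theorem, and part (2) for finite global dimension, hold without
connectedness.

A derived discrete algebra of infinite global dimension has
$\KGdim\calC=1$, unless one of its blocks has finite global dimension
and is not piecewise hereditary. In that case $\KGdim\calC=2$. The
product of $k[\varepsilon]/(\varepsilon^2)$ with its Auslander algebra
is an example, so the remaining case of (2) does require
connectedness.

\end{document}
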